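\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Functions on the Lie algebra and the torsion index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\g{\mathfrak{g}}
\def\bb{\mathfrak{b}}
\def\lt{\mathfrak{t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dR}{dR}
\DeclareMathOperator{\Ho}{H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

This paper gives a short proof of Totaro's vanishing theorem for the
cohomology of a reductive group $G$ acting on $O(\g)=S(\g^*)$, the
polynomial functions on its Lie algebra. We show that, away from the
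torsion primes, $O(\g)$ is a direct summand of a representation whose
higher cohomology is easily seen to be zero.

Andersen, Jantzen, and Donkin proved that $O(\g)$ has a good filtration,
and hence no higher cohomology, for simply connected semisimple groups
in good characteristic \cite{AJ, Donkin}. Totaro found exactly when the
cohomology vanishes \cite[Theorem 0.1]{Totaro}. His result is the
equivalence of (1) and (2) in the following statement
(Theorem \ref{main}).

\begin{theorem}
\label{intro-main}
For a reductive group $G$ over any field, of characteristic $p\geq 0$,
the following are equivalent:
\begin{enumerate}
\item[(1)] $p$ is not a torsion prime for $G$;
\item[(2)] $H^i(G,O(\g))=0$ for all $i>0$;
\item[(3)] $H^1(G,O(\g))=0$.
\end{enumerate}
\end{theorem}

Here is the argument. Let $M$ be the ring of functions on the
Grothendieck--Springer resolution $G\times^B\bb$. It has no higher
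$G$-cohomology, and its invariants are the polynomials on the Lie algebra
of a maximal torus. A Koszul complex shows that $M$ is an iterated
extension of copies of $O(\g)$. The last quotient is a map
$\tau\colon M\to O(\g)$, and on invariants of degree $\dim G/B$ this map
computes intersection numbers of line bundles on $G/B$. So (1) says,
by the definition of torsion primes, that $\tau(f)=1$ for some invariant
$f$. Given such an $f$, multiplication by $f$ splits $\tau$, which proves
(2). The obstruction to finding $f$ lies in $H^1(G,\ker\tau)$, which
is zero if (3) holds.

The only earlier proof I know is Totaro's; later papers such as
\cite{KP, KS} quote his theorem. He identifies $H^*(G,O(\g))$ with the
Hodge cohomology of the stack $BG$, compares a parabolic subgroup with
its Levi quotient, and computes the Hodge cohomology ring of $G/B$ by
Chow motives and Gros's cycle map. He then constructs a multiplicative
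Leray--Serre spectral sequence and determines when it degenerates. (The
first step can now be done quickly by descent for the cotangent complex
\cite[section 2.1]{KS}.) The proof in sections \ref{weights} to
\ref{vanishing} takes place on the variety $G/B$. It uses no stacks,
simplicial schemes, cotangent complexes, or motives, and the splitting
of one map replaces the degeneration argument. Nor does it use good
filtrations, Kempf's vanishing theorem, or the classification of simple
groups.

The reduction to a Borel subgroup is common to both proofs. Our
filtration of $M$ is the counterpart, before taking $G$-cohomology, of
Totaro's spectral sequence, from which condition (3) can also be
extracted. The other ingredients have earlier sources. Kumar, Lauritzen,
and Thomsen combined this kind of Koszul resolution with the Hodge
cohomology of flag manifolds to prove vanishing theorems on $G/B$
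\cite{KLT}. The calculation of $\tau$ is Carrell and Lieberman's method
of reading Chern numbers from the zeros of a vector field \cite{CL}.
Over $\C$, Hausel and Rychlewicz used the vector fields of all elements
of $\g$ at once to describe equivariant cohomology \cite{HR}. Finally,
the splitting imitates Grothendieck's transfer argument for the torsion
index \cite{Grothendieck}. The contribution here is to carry out that
transfer on the representation $O(\g)$ itself.

The same map $\tau$ shows that, over $\Z$, the torsion index of $G$
kills $H^{>0}(G,O(\g))$ (Theorem \ref{integral}). This bound is not in
\cite{Totaro}. From it we recover Totaro's second theorem
\cite[Theorem 0.2]{Totaro}, as follows (Theorem \ref{stack}).

\begin{theorem}
Suppose that $G$ is split reductive over $\Z$, with fundamental degrees
$d_1,\ldots,d_r$, and that the prime $p$ is not a torsion prime for $G$.
After localization at $p$, the Hodge and de Rham cohomology rings of
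$BG$ are polynomial over $\Z_{(p)}$, with generators in degrees
$2d_1,\ldots,2d_r$. Both are therefore isomorphic as graded rings to
$H^*(BG_{\C},\Z_{(p)})$.
\end{theorem}

The proof is uniform in $G$. It avoids the restriction theorem
$O(\g)^G\cong O(\lt)^W$, and so the symplectic groups at the prime 2 need
no separate treatment. We do not revisit the results of \cite{Totaro} on
non-smooth group schemes or on orthogonal and spin groups.

\section{Notation}
\label{notation}

Reductive groups are connected. Cohomology $H^*(G,V)$ is that of $G$ as
an algebraic group; it commutes with flat extension of the base ring
\cite[I.4.13]{Jantzen}. A $G$-module $V$ is {\it acyclic} if
$H^{>0}(G,V)=0$.

For $G$ split over a field or over $\Z$, fix a split maximal torus $T$
and a Borel subgroup $B=T\ltimes U$, with Lie algebras
$\lt\subset\bb\subset\g$. The roots of $U$ are the positive ones, and
$W$ is the Weyl group. Write $X=G/B$ and $N=\dim X$ (over the base). A
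character $\chi$ of $T$ defines a $G$-equivariant line bundle $L(\chi)$
on $X$, with $B$ acting by $\chi$ on the fiber at the base point. The
differentials $d\chi$ span $\lt^*$.

The {\it torsion index} $t(G)$ is the greatest common divisor of the
intersection numbers
$$\big(L(\chi_1)\cdots L(\chi_N)\big)$$
over all characters $\chi_1,\ldots,\chi_N$ of $T$. It is not zero, since
some $L(\chi)$ is ample. For a nonsplit group over a field, define $t(G)$
over the algebraic closure. The {\it torsion primes} are the primes
dividing $t(G)$; this is the definition used in \cite{Totaro}. Thus
condition (1) of Theorem \ref{intro-main} means that $t(G)$ is nonzero in
the base field.

We use one standard fact from duality theory. There is a trace
isomorphism $\tr$ from $H^N(X,\Omega^N)$ to the base ring, compatible
with base change \cite[section 3.6]{Conrad}, and for line bundles $L_i$
on $X$ it satisfies
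\begin{equation}
\label{trace}
\tr\big(c_1(L_1)\cdots c_1(L_N)\big)=\pm(L_1\cdots L_N).
\end{equation}
Here $c_1(L)\in H^1(X,\Omega^1)$ is the class of the cocycle
$dh_{ab}/h_{ab}$ formed from the transition functions $h_{ab}$ of $L$,
and the sign depends only on $N$. To recall the reason, we may work over
an algebraically closed field and, by multilinearity, take the $L_i$ very
ample. Choose divisors $D_i$ for them that meet transversely, with local
equations $h_i$. Up to sign, $c_1(L_i)$ comes from the class $dh_i/h_i$
with support in $D_i$. So the product is the sum over the points of
$\bigcap D_i$ of the local classes $dh_1\cdots dh_N/(h_1\cdots h_N)$.
Each has residue 1, and the trace is the sum of the residues
\cite{Lipman}.

In sections \ref{weights} and \ref{springer}, $G$ is reductive over an
algebraically closed field $k$.

\section{The Borel subgroup and the flag manifold}
\label{weights}

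The two lemmas in this section are known. We prove both by looking at
the weights of monomials. For the first, compare
\cite[II.4.10]{Jantzen}.

\begin{lemma}
\label{borel}
The $B$-module $O(\bb)$ is acyclic, and $O(\bb)^B=O(\lt)$, where
functions on $\lt$ are pulled back by the projection $\bb\to\lt$.
\end{lemma}

\begin{proof}
Since taking $T$-invariants is exact, $H^*(B,O(\bb))$ is computed by the
$T$-invariants in the Hochschild complex of $U$, whose $n$th term is
$O(\bb\times U^n)$ \cite[I.4.16, I.6.7--6.9]{Jantzen}. That term is a
polynomial ring over $O(\lt)$ on variables whose weights are negative
roots. So its $T$-invariants are just $O(\lt)$. As $U$ acts trivially on
$O(\lt)$, the invariant complex is
$$O(\lt)\xrightarrow{0}O(\lt)\xrightarrow{1}O(\lt)\xrightarrow{0}\cdots,$$
which gives the result.
\end{proof}

For the second lemma, see Marlin \cite{Marlin} or
\cite[II.6.18]{Jantzen}. The proof below uses local cohomology along
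Bruhat cells, as in Kempf's work \cite{Kempf}.

\begin{lemma}
\label{flag}
We have $H^i(X,\Omega^j)=0$ for $i\neq j$. The $G$-module
$H^j(X,\Omega^j)$ is trivial, and its dimension is the number of elements
of length $j$ in $W$.
\end{lemma}

\begin{proof}
Take weights with respect to the cocharacter $\gamma\colon G_m\to T$
which is the sum of the positive coroots. The Bruhat cell $C=UwB/B$ is
closed in the open set $wU^-B/B\cong A^N$, where $U^-$ is opposite to
$U$. The root subgroups of $wU^-w^{-1}$ give coordinates
$x_1,\ldots,x_{N-c}$ of negative weight and $y_1,\ldots,y_c$ of positive
weight on this open set, with $C=\{y=0\}$. The local cohomology
$H^i_C(\Omega^j)$ is therefore zero for $i\neq c$, and for $i=c$ it has
the basis
$$x^m\,y^{-n}\,dx_I\,dy_J\qquad
(\text{all }m_a\geq 0,\ \text{all }n_b\geq 1,\ |I|+|J|=j).$$
All these monomials have negative weight, except for
$dy_1\cdots dy_c/(y_1\cdots y_c)$, which has weight zero and occurs when
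$j=c$.

Build up $X$ through open subsets by adding one cell at a time, in order
of decreasing dimension. The long exact sequences of local cohomology
show that all weights of $H^i(X,\Omega^j)$ are at most zero. They also
show that the part of weight zero vanishes for $i\neq j$, and that for
$i=j$ it has one basis element for each cell of codimension $j$. The
number of such cells is the number of elements of length $j$ in $W$.

The longest element of $W$ conjugates $\gamma$ to its inverse. So the
weights of a $G$-module are symmetric about zero, and $\gamma$ must act
trivially on $H^i(X,\Omega^j)$. Then so does each root subgroup, since
its elements are commutators with elements of $\gamma(k^*)$. The center
of $G$ acts trivially on $X$, and together with the root subgroups it
generates $G$.
\end{proof}

\section{The Grothendieck--Springer resolution}
\label{springer}

Let $A=O(\g)$, and let $M=O(Y)$, where
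$$Y=G\times^B\bb=\{(gB,x)\in X\times\g : x\in\Ad(g)\bb\}.$$
Then $M$ is an $A$-algebra with an action of $G$, graded by the degree
in $x$.

\begin{proposition}
\label{key}
(a) There are $G$-stable graded $A$-submodules
$0=F_{-1}\subset F_0\subset\cdots\subset F_N=M$ with
$$F_j/F_{j-1}\cong A\otimes H^j(X,\Omega^j),$$
where the second factor is a trivial $G$-module placed in degree $j$.

(b) The $G$-module $M$ is acyclic. Restriction to the fiber $\bb$ over
the base point of $X$ identifies $M^G$ with $O(\lt)$.

(c) Let $\tau\colon M\to F_N/F_{N-1}\cong A$ be the quotient map followed
by $1\otimes\tr$. It is surjective, $A$-linear, and $G$-equivariant, and
it lowers degrees by $N$. On $M^G=O(\lt)$, it satisfies
$$\tau(d\chi_1\cdots d\chi_N)=\pm\big(L(\chi_1)\cdots L(\chi_N)\big).$$
\end{proposition}

\begin{proof}
(a) The Lie algebra $\g$ acts on $O_X$ by derivations. The resulting map
$\g\otimes O_X\to TX$ is surjective, and its kernel is the vector bundle
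$q\colon Y\to X$. Dually, we have an inclusion of vector bundles
$$\iota\colon\Omega^1\to\g^*\otimes O_X,\qquad \iota(dh)(x)=x\cdot h.$$
Extend $\iota$ to an $A\otimes O_X$-linear derivation of
$A\otimes\Omega^*$. This gives the Koszul complex
$$K=\big(A\otimes\Omega^N\to\cdots\to A\otimes\Omega^1\to
A\otimes O_X\big),$$
in cohomological degrees $-N$ to $0$. Locally on $X$, it is the Koszul
complex on a subset of the variables of a polynomial ring. So it is a
resolution of $q_*O_Y$. It is $G$-equivariant, and it is graded if we
give $\Omega^j$ degree $j$.

Let $K_j$ be the subcomplex consisting of the terms $A\otimes\Omega^i$
with $i\leq j$. By Lemma \ref{flag}, the quotient
$K_j/K_{j-1}=A\otimes\Omega^j[j]$ has hypercohomology only in degree 0,
where it is $A\otimes H^j(X,\Omega^j)$. By induction on $j$, each $K_j$
has hypercohomology only in degree 0, and the groups $F_j=H^0(X,K_j)$
form the filtration we want.

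(b) The sheaf $q_*O_Y$ is the one associated to the $B$-module $O(\bb)$,
and so $H^i(X,q_*O_Y)=R^i\ind_B^G O(\bb)$ \cite[I.5.12]{Jantzen}. We have
just seen that this is zero for $i>0$. In that situation, Shapiro's lemma
\cite[I.4.5]{Jantzen} says that $H^*(G,M)=H^*(B,O(\bb))$. Now apply
Lemma \ref{borel}.

(c) Only the formula needs proof. Take a finite affine open cover
$\{V_a\}$ of $X$ that trivializes the line bundles $L(\chi_i)$. Let
$\chi$ be one of the $\chi_i$, and choose generators $e_a$ of $L(\chi)$
on $V_a$, with $e_b=h_{ab}e_a$. Since $L(\chi)$ is equivariant, $\g$ acts
on its local sections. Define $\varphi_a\in\g^*\otimes O(V_a)$ by
$x\cdot e_a=\varphi_a(x)e_a$. The Leibniz rule gives
\begin{equation}
\label{leibniz}
\varphi_b-\varphi_a=\iota(dh_{ab}/h_{ab}).
\end{equation}
So the $\varphi_a$ glue to a function on $Y$. Its value at $(u,x)$ is the
scalar by which $x$ acts on the fiber of $L(\chi)$ at $u$. This function
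is $G$-invariant, and it is the element $d\chi$ of $M^G$.

The total \v{C}ech complex of $K$ is a differential graded algebra whose
$H^0$ is the ring $M$. By (\ref{leibniz}), $d\chi$ is represented there
by the cocycle
$$(\varphi_a)\pm(dh_{ab}/h_{ab})\ \in\
\check C^0(A\otimes O_X)\oplus\check C^1(A\otimes\Omega^1).$$
Multiply these cocycles for $\chi_1,\ldots,\chi_N$. The map $\tau$ is
induced by the projection $K\to A\otimes\Omega^N[N]$, and so it sees only
the product of the $N$ second terms. That product represents
$\pm c_1(L(\chi_1))\cdots c_1(L(\chi_N))$. The formula follows from
(\ref{trace}).
\end{proof}

\section{The vanishing theorem}
\label{vanishing}

\begin{theorem}
\label{main}
For a reductive group $G$ over a field $k$, the following are equivalent:
(1) $t(G)$ is nonzero in $k$; (2) $O(\g)$ is acyclic;
(3) $H^1(G,O(\g))=0$.
\end{theorem}

\begin{proof}
None of the conditions changes when $k$ is enlarged, so let $k$ be
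algebraically closed. The products $d\chi_1\cdots d\chi_N$ span the part
of $M^G$ of degree $N$. By Proposition \ref{key}(c), condition (1) holds
if and only if $\tau(f)=1$ for some $f\in M^G$.

Given such an $f$, the map $a\mapsto af$ is a $G$-equivariant section of
$\tau\colon M\to A$. So $A$ is a direct summand of the acyclic module
$M$. Thus (1) implies (2), and clearly (2) implies (3).

Assume (3). The kernel $F_{N-1}$ of $\tau$ is an iterated extension of
copies of $A$, and so $H^1(G,F_{N-1})=0$. Hence $\tau\colon M^G\to A^G$
is surjective. In particular its image contains 1, which gives (1).
\end{proof}

\begin{example}
For $G=SL(2)$, a point of $Y$ is a traceless matrix together with an
eigenline. The eigenvalue $\lambda$ is an invariant function with
$\tau(\lambda)=\pm 1$. So $M=A\oplus A\lambda$, and $A$ is acyclic in
every characteristic. For $G=PGL(2)$, the invariants of degree 1 are
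spanned by the differential of the root, on which $\tau$ takes the value
$\pm 2$. In characteristic 2, the degree-1 part of $M$ is therefore a
nonsplit extension of $k$ by $\g^*$. It gives a nonzero class in
$H^1(G,\g^*)$.
\end{example}

\section{Integral coefficients}

Write $d_1,\ldots,d_r$ for the fundamental degrees of $G$. That is,
$r=\dim T$, and $O(\lt_{\Q})^W$ is a polynomial ring on homogeneous
elements of these degrees.

\begin{theorem}
\label{integral}
If $G$ is split reductive over $\Z$, then $t(G)$ kills $H^i(G,O(\g))$ for
every $i>0$. For each prime $p$ not dividing $t(G)$, the ring
$O(\g)^G\otimes\Z_{(p)}$ is polynomial over $\Z_{(p)}$, on homogeneous
generators of degrees $d_1,\ldots,d_r$.
\end{theorem}

The second statement is parallel to Demazure's theorem on Weyl group
invariants \cite{Demazure}, which we do not use. We deduce it from
freeness, by Serre's argument from the invariant theory of finite groups.

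\begin{proof}
We first check that Proposition \ref{key} holds over $\Z$. The proof of
Lemma \ref{borel} needs no change. The groups $H^i(X,\Omega^j)$ are
finitely generated, and for each prime $\ell$ they fit into exact
sequences
$$0\to H^i(X,\Omega^j)/\ell\to H^i(X_{\F_\ell},\Omega^j)\to
H^{i+1}(X,\Omega^j)[\ell]\to 0.$$
By Lemma \ref{flag}, they are zero for $i\neq j$ and free for $i=j$. The
rank and the triviality of the $G$-action can then be read off over
$\overline{\Q}$. With these two lemmas and (\ref{trace}), the proof of
Proposition \ref{key} applies as written.

Hence there is an $f\in M^G$ with $\tau(f)=t(G)$. Multiplication by
$t(G)$ on $A$ is the composition of $a\mapsto af$ with $\tau$, and so it
factors through the acyclic module $M$. This proves the first statement.

Now localize at $p$, and let $D=A^G$. Since $H^1(G,A)=0$, we have
$H^1(G,F_j)=0$ for all $j$. So the submodules $F_j^G$ filter $O(\lt)$
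with quotients $D\otimes H^j(X,\Omega^j)$. It follows that $O(\lt)$ is a
free graded $D$-module, with one generator for each $w\in W$, in degree
equal to the length $l(w)$.

Thus the polynomial ring $O(\lt)/p$ is finite and free over $D/p$. By
faithful flatness, $D/p$ is a noetherian subring of $O(\lt)/p$.
Regularity descends along flat local homomorphisms of noetherian local
rings \cite[Theorem 23.7]{Matsumura}, so $D/p$ is regular of dimension
$r$ at its homogeneous maximal ideal. A minimal set of homogeneous
generators of $D/p$ therefore has $r$ elements, and they are
algebraically independent. The Hilbert series of $D/p$ is
$$\frac{1}{(1-z)^r\sum_{w\in W}z^{l(w)}}=\prod_{i=1}^r\frac{1}{1-z^{d_i}},$$
by the factorization of the Poincar\'e polynomial of $W$
\cite[section 3.15]{Humphreys}. So the generators have degrees
$d_1,\ldots,d_r$.

Lift them to $D$. In each degree, the resulting homomorphism
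$\Z_{(p)}[y_1,\ldots,y_r]\to D$ is a map of finitely generated free
$\Z_{(p)}$-modules which is bijective modulo $p$. So it is an
isomorphism.
\end{proof}

\section{Classifying stacks}

Let $G$ be a smooth affine group scheme over a commutative ring $R$, and
let $G$ act on $E_n=G^{n+1}$ by left multiplication. The simplicial
affine scheme $E_\bullet/G$ is the nerve of the smooth cover
$\Spec R\to BG$. By cohomological descent, the total complex of
$\Omega^*(E_\bullet/G)$ computes the de Rham cohomology
$H^*_{\dR}(BG/R)$. With the exterior derivative replaced by zero, it
computes the Hodge cohomology
$H^*_{\Ho}(BG/R)=\bigoplus H^i(BG,\Omega^j)$, graded by $i+j$.

\begin{theorem}
\label{stack}
Suppose that $G$ is split reductive over $\Z$ and that the prime $p$ does
not divide $t(G)$. Then $H^i(BG,\Omega^j)\otimes\Z_{(p)}=0$ for
$i\neq j$. Each of the graded rings
$$H^*_{\Ho}(BG/\Z)\otimes\Z_{(p)},\qquad
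H^*_{\dR}(BG/\Z)\otimes\Z_{(p)},\qquad H^*(BG_{\C},\Z_{(p)})$$
is isomorphic to $\Z_{(p)}[y_1,\ldots,y_r]$, with $y_i$ in degree $2d_i$.
\end{theorem}

The last ring is the singular cohomology of the classifying space of
$G(\C)$. Its description is a classical theorem of Borel (\cite{Borel};
see also \cite[section 1]{Totarospin}), which we quote, as Totaro does.

To translate Theorem \ref{integral} into a statement about $BG$, we need
the following comparison. It is due to Bott in characteristic zero
\cite{Bott} and to Totaro in general \cite{Totaro}. For completeness we
include their argument, arranged by means of the Cartan complex so that
products are visibly preserved.

\begin{lemma}
\label{bott}
For $G$ smooth and affine over $R$, there are isomorphisms
$H^i(BG,\Omega^j)\cong H^{i-j}(G,S^j(\g^*))$, compatible with products.
\end{lemma}

\begin{proof}
Right-invariant forms give an identification
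$\Omega^*(E_n)=O(E_n)\otimes\Lambda(V_n)$, where
$V_n=(\g^*)^{\oplus(n+1)}$. Contraction with the vector fields of the
$G$-action is given by the sum map $\sigma\colon V_n\to\g^*$. The forms
on $E_n/G$ are the invariant horizontal forms on $E_n$, that is,
$(O(E_n)\otimes\Lambda(\ker\sigma))^G$. Put
$$C_n=\big(O(E_n)\otimes\Lambda(V_n)\otimes S(\g^*)\big)^G,$$
with $V_n$ in degree 1 and $\g^*$ in degree 2. Its differential is the
$O(E_n)\otimes S(\g^*)$-linear derivation extending $\sigma$. We have
inclusions of cosimplicial differential graded algebras
$$\Omega^*(E_\bullet/G)\longrightarrow C_\bullet\longleftarrow
\big(O(E_\bullet)\otimes S(\g^*)\big)^G,$$
where the outer algebras have zero differential. Both inclusions preserve
the sum $j$ of the exterior and symmetric degrees. The right side is the
standard complex for $H^*(G,S(\g^*))$. So it is enough to show that both
inclusions are quasi-isomorphisms on total complexes.

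We have $V_n\cong\ker\sigma\oplus\g^*$, and the Koszul complex
$\Lambda(\g^*)\otimes S(\g^*)$ has cohomology $R$. Also, the functor
$V\mapsto(O(E_n)\otimes V)^G\cong O(G^n)\otimes V$ is exact. Hence the
first inclusion is a quasi-isomorphism for each $n$.

For each $j$, the cokernel of the second inclusion has a finite
filtration with quotients
$(\Omega^l(E_\bullet)\otimes S^{j-l}(\g^*))^G$, where $l>0$. Before
taking invariants, these complexes are contractible: pullback along
$(g_0,\ldots,g_n)\mapsto(1,g_0,\ldots,g_n)$ is a contracting homotopy,
because $\Omega^l(\Spec R)=0$. They are bounded below, and their terms
have the form $O(G)\otimes V$ and so are acyclic $G$-modules
\cite[I.4.7]{Jantzen}. So they remain exact after taking invariants.
\end{proof}

\begin{proof}
(Theorem \ref{stack})
By Lemma \ref{bott} and Theorem \ref{integral}, the Hodge cohomology
localized at $p$ lies in bidegrees $(j,j)$. It is the polynomial ring
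$O(\g)^G\otimes\Z_{(p)}$ with its degrees doubled.

Filter the de Rham complex by the degree of forms. After localization at
$p$, the $j$th graded piece has cohomology only in total degree $2j$. So
all boundary maps vanish, and Hodge cohomology is the associated graded
ring of de Rham cohomology. Each de Rham cohomology group has at most one
nonzero graded piece, and therefore the two rings are isomorphic.
\end{proof}

\end{document}
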